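\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Con}{Conjecture}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\B}{\mathcal{B}}

\title{A short construction of large ternary cyclotomic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $2<p<q<r$ be primes. Sister Beiter conjectured that no
coefficient of the cyclotomic polynomial $\Phi_{pqr}(x)$ exceeds $(p+1)/2$ in
absolute value. Gallot and Moree refuted this for all $p\ge 11$ by producing
coefficients of size $p-\beta$ for $q$ in certain residue classes $\beta$
modulo $p$. We give a short, self-contained proof of their theorem, valid in a
range of $q$ that contains theirs. It uses the exponents $k(qr+1)$ of Emma
Lehmer and M\"oller, shifted by $r$ in the negative case. At these exponents
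the coefficient is a sum of $k+1$ equal terms, and one argument handles both
signs.
\end{abstract}

\section{Introduction}
Write the $n$th cyclotomic polynomial as
$$\Phi_n(x)=\sum_{m}a_n(m)x^m,$$
with $a_n(m)=0$ unless $0\le m\le\varphi(n)$, and let $A(n)=\max_m|a_n(m)|$ be
its {\it height}. A height larger than $1$ requires at least three odd prime
factors, so the first case of interest is the {\it ternary} one, $n=pqr$ with
$2<p<q<r$ primes. Let $M(p)$ be the largest value of $A(pqr)$ as $q$ and $r$
vary. The following was proposed in \cite{Beiter}.
\begin{Con} {\rm (Sister Marion Beiter, 1968)}.
For every odd prime $p$ one has $M(p)\le (p+1)/2$.
\end{Con}
That the value $(p+1)/2$ occurs was shown by M\"oller \cite{Moller}, who
extended an example of Emma Lehmer \cite{Lehmer}.
\begin{Thm} {\rm (Emma Lehmer, 1936; Herbert M\"oller, 1971)}.
\label{LM}
Suppose that the primes $3<p<q<r$ satisfy $q\equiv 2\pmod p$ and
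$2r\equiv -1\pmod{pq}$. Then $a_{pqr}(k(qr+1))=k+1$ for $k=(p-3)/2$ and for
$k=(p-1)/2$.
\end{Thm}

Gallot and Moree \cite{GM} disproved the conjecture for every $p\ge 11$. To
state their main theorem, let $\beta^*\in[1,p-1]$ denote the inverse of $\beta$
modulo $p$, and define the sets of integers
\begin{align*}
\B_-(p)&=\{1\le\beta\le (p-3)/2:\ \beta^*<\beta,\ p\le\beta+2\beta^*+1\},\\
\B_+(p)&=\{1\le\beta\le (p-3)/2:\ p-\beta\le\beta^*\le 2\beta\},
\end{align*}
and $\B(p)=\B_-(p)\cup\B_+(p)$. We reprove that theorem
\cite[Theorem 4]{GM} in the following explicit form.
\begin{Thm}
\label{main}
Let $p$ be a prime and $\beta\in\B(p)$. Put
$$t=\min(\beta^*,p-\beta^*),\qquad k=p-1-\beta,\qquad
q_0=\frac{p(p-\beta)}{2\beta+t+1-p}.$$
Let $q\ge q_0$ be a prime with $q\equiv\beta\pmod p$, and put
$\alpha=\lfloor (k-\beta)q/(kp)\rfloor+1$. There are infinitely many primes
$r>q$ with $r(q-\alpha p)\equiv-1\pmod{pq}$, and each of them has the
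following properties.\\
{\rm 1)} If $\beta\in\B_-(p)$, then $a_{pqr}(k(qr+1)+r)=\beta-p$.\\
{\rm 2)} If $\beta\in\B_+(p)$, then $a_{pqr}(k(qr+1))=p-\beta$.\\
{\rm 3)} If $\beta\in\B_+(p)$ and $\beta+\beta^*=p$, then $A(pqr)=p-\beta$.\\
In particular, $M(p)\ge p-\min\B(p)>(p+1)/2$ whenever $\B(p)\ne\emptyset$.
\end{Thm}
The number $q_0$ never exceeds the thresholds $q_\pm(p)$ of \cite{GM}; this is
checked in Remark 1 of Section \ref{proofs}. The two best known results of
\cite{GM} are consequences of the theorem.
\begin{Cor} {\rm (Yves Gallot and Pieter Moree, 2009)}.
\label{cor}
We have $M(p)>(p+1)/2$ for all primes $p\ge 11$. Given $\delta>0$, we have
$M(p)>(2/3-\delta)p$ for all large primes $p$.
\end{Cor}
Cobeli, Gallot, Moree and Zaharescu \cite{CGMZ} sharpened the second bound,
starting from the same construction. The constant $2/3$ is best possible:
Juran et al.\ \cite{JMRSV}, following Zhao and Zhang \cite{ZZ}, proved that
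$M(p)\le 2p/3$. A second family of counter-examples, with $q$ in other residue
classes, is due to Moree and Ro\c su \cite{MR}. When $q>p^2$ and $q-\alpha p$
is the least positive residue of $q$ modulo $p$, Bachman \cite{B2} has recently
determined all coefficient values; the height is then at most $(p+1)/2$.

Both \cite{GM} and \cite{MR} write a ternary coefficient as a sum of $2p$ terms
and tabulate these range by range. In \cite{GM} the two signs are separate
constructions. Together they take four tables, nine inequalities for $\alpha$,
and two further lemmas to solve the inequalities. We keep the congruence for
$r$ found in \cite{GM}, but use the exponent of Theorem \ref{LM}. The non-zero
terms of the sum then come from a single arithmetic progression and are all
equal. Gallot and Moree observed this pattern for $q\equiv 2\pmod p$ in their
reproof of M\"oller's result \cite[Section 3.1]{GM2}, where the exponent
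shifted by $-r$ is also considered. Our point is that the pattern persists
beyond Beiter's bound and gives all of Theorem \ref{main}.

The work is done in Theorem \ref{general}, which also contains Theorem
\ref{LM}. Apart from the standard product formulas for $\Phi_n$, the only
result quoted in the proof of Theorem \ref{main} is Dirichlet's theorem on
primes in arithmetic progressions.

\subsection{Two identities}
Let $p$ and $q$ be distinct primes. Every integer $m$ has a unique
representation
\begin{equation}
\label{rep}
m=up+vq,\qquad u,v\in\mathbb Z,\quad 0\le v<p.
\end{equation}
Put $\chi(m)=1$ if $u\ge 0$, that is if $m\ge vq$, and $\chi(m)=0$ otherwise.
The first identity is the familiar semigroup description of $\Phi_{pq}$, see
e.g.\ \cite[Section 2]{GM2}.
\begin{Lem}
\label{binary}
For every integer $m$ we have $a_{pq}(m)=\chi(m)-\chi(m-1)$.
\end{Lem}
{\it Proof}. Compare coefficients in
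$$\Phi_{pq}(x)=\frac{(1-x)(1-x^{pq})}{(1-x^p)(1-x^q)}
=(1-x)\sum_{u\ge 0}\sum_{v=0}^{p-1}x^{up+vq}.$$
\qed\\

\noindent The second is a form of Kaplan's lemma \cite{Kaplan}.
\begin{Lem}
\label{ternary}
Let $2<p<q<r$ be primes. Let $c$ be the function of period $pq$ on $\mathbb Z$
with $c(j)=1$ and $c(j+q)=-1$ for $0\le j<p$, which vanishes on all other
residue classes. Then
$$a_{pqr}(n)=\sum_{0\le m\le n/r}a_{pq}(m)\,c(n-rm).$$
\end{Lem}
{\it Proof}. We have $\Phi_{pqr}(x)=\Phi_{pq}(x^r)/\Phi_{pq}(x)$ and
$$\frac1{\Phi_{pq}(x)}=\frac{(1+x+\cdots+x^{p-1})(1-x^q)}{1-x^{pq}}
=\sum_{l\ge 0}c(l)x^l.$$
\qed

\section{An example with $p=11$}
This section is an illustration and is not used later. Take
$(p,q,r)=(11,59,877)$, a triple from \cite{GM}, and
$n=6(qr+1)+r=355r+6$. The sum in Lemma \ref{ternary} runs over
$0\le m\le 355$. Since $37r\equiv-1\pmod{649}$, the factor $c(n-rm)$ is $1$ for
$m\equiv 133+37j$ and $-1$ for $m\equiv 369+37j\pmod{649}$, where
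$0\le j\le 10$.

The first progression has seven members in the range, those with $j\le 6$.
For these,
$$m-1=(12-2j)p+jq,\qquad m=-(4+2j)p+(j+3)q,$$
so $a_{pq}(m)=-1$ by Lemma \ref{binary}. The second progression starts beyond
$355$ and enters the range only after reduction modulo $649$, at $m=16,53,90$.
There $\chi(m)=\chi(m-1)=0$. Hence $a_{pqr}(n)=-7$, whereas Beiter's bound
is $6$.

\section{The general construction}
\subsection{A coefficient of size $k+1$}
\begin{Thm}
\label{general}
Let $2<p<q<r$ be primes, $e\in\{0,1\}$ and $\varepsilon=(-1)^e$. Let
$\beta,t,k$ be positive integers, any two of which have sum less than $p$,
such that
$$q\equiv\beta\pmod p,\qquad \beta t\equiv-\varepsilon\pmod p.$$
Suppose that an integer $\alpha$ with $0<\alpha p<q$ satisfies
$r(q-\alpha p)\equiv-1\pmod{pq}$ and
\begin{equation}
\label{window}
(k-\beta)q<k\alpha p<tq-1.
\end{equation}
Then $a_{pqr}(k(qr+1)+er)=\varepsilon(k+1)$.
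\end{Thm}
{\it Proof}. Put $g(m)=\varepsilon a_{pq}(m+e)$. For either value of $e$, Lemma
\ref{binary} gives $g(m)=\chi(m)-\chi(m-\varepsilon)$. We need one fact about
$g$:
\begin{equation}
\label{key}
g(m)=\chi(m)\quad\text{if $m=up+vq$ with $0\le v<p-t$ and $up<tq-1$}.
\end{equation}
Indeed, $m-\varepsilon$ is then congruent to $(v+t)q$ modulo $p$ and smaller
than $(v+t)q$. As $v+t<p$, this means that $\chi(m-\varepsilon)=0$.

Put $N=k(qr+1)$. Since $k<r$, we have $\lfloor N/r\rfloor=kq$, and Lemma
\ref{ternary} becomes
\begin{equation}
\label{sum}
\varepsilon a_{pqr}(N+er)=\sum_{m=-1}^{kq}g(m)\,c(N-rm).
\end{equation}
For $0\le j<p$ let
$$m_j=kq+(j-k)(q-\alpha p)=(k-j)\alpha p+jq.$$
Modulo $pq$ we have $N-rm_j\equiv j$ and
$-r\beta q\equiv-r(q-\alpha p)q\equiv q$. Hence $c(N-rm)$ equals $1$ on the
classes of the $m_j$ modulo $pq$, equals $-1$ on the classes of the
$m_j+\beta q$, and vanishes elsewhere. Note that
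$$0<m_0<\cdots<m_k=kq<\cdots<m_{p-1}\le(p-1)q.$$

The classes of the $m_j$ therefore meet $[-1,kq]$ exactly in $m_0,\ldots,m_k$.
For $j\le k$ we have $j<p-t$ and $0\le(k-j)\alpha p<tq-1$, so $g(m_j)=1$ by
(\ref{key}). These terms contribute $k+1$ to (\ref{sum}).

Next, $kq<m_0+\beta q\le m_j+\beta q\le 2(p-1)q$ by (\ref{window}). So the only
member of the class of $m_j+\beta q$ that can lie in $[-1,kq]$ is
$$m=m_j+\beta q-pq=(k-j)\alpha p+(j+\beta-p)q.$$
If $j\le k$, then $m\le(k+\beta-p)q\le -q$ is out of range. If $j>k$, then
$u=(k-j)\alpha$ is negative, and $m\ge-1$ forces $v=j+\beta-p\ge0$. As
$v<\beta<p-t$, we get $g(m)=0$ from (\ref{key}). Thus these classes contribute
nothing. \qed\\

\noindent {\tt Remark}. Theorem \ref{LM} is the case $e=0$, $\beta=2$,
$t=(p-1)/2$, $\alpha=(q-2)/p$.

\subsection{A matching upper bound}
Part 3 of Theorem \ref{main} requires a special case of a bound of Bachman
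\cite{B1}, which we prove directly. The observation that each term in
(\ref{pairs}) has absolute value at most $1$ is taken from
\cite[Section 3]{GM2}.
\begin{Lem}
\label{upper}
Let $2<p<q<r$ be primes with $q\equiv\beta$ and $qr\equiv-1\pmod p$, where
$1\le\beta<p/2$ and $\beta+\beta^*=p$. Then $A(pqr)\le p-\beta$.
\end{Lem}
{\it Proof}. Write $qq^*=1+wp$, so that $0<w<q$. For $m$ as in (\ref{rep}),
$$m-1=(u+w)p+(v-q^*)q=(u+w-q)p+(v+p-q^*)q.$$
By Lemma \ref{binary}, $a_{pq}(m)\in\{0,-1\}$ if $v\ge q^*$, and
$a_{pq}(m)\in\{0,1\}$ if $v<q^*$. So two coefficients of $\Phi_{pq}$ whose
indices agree modulo $p$ never have opposite signs. This argument applies to
any two distinct primes, so the same is true modulo $q$.

Fix $n$. Let $b(m)=a_{pq}(m)$ for $m\le n/r$, and $b(m)=0$ otherwise. Define
$f(j)\in[0,pq)$ by $n-rf(j)\equiv j\pmod{pq}$. By Lemma \ref{ternary},
\begin{equation}
\label{pairs}
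a_{pqr}(n)=\sum_{j=0}^{p-1}\bigl(b(f(j))-b(f(j+q))\bigr).
\end{equation}
We have $f(j+q)\equiv f(j)+\beta q\pmod{pq}$. In particular the two indices
agree modulo $q$, so each term lies in $\{-1,0,1\}$. As $j$ varies, the
coordinate $v$ of $f(j)$ takes each value $0,\ldots,p-1$ once, and that of
$f(j+q)$ is $v+\beta$ reduced modulo $p$. Since $q^*=p-\beta$, the $\beta$
terms with $p-2\beta\le v<p-\beta$ are $\ge0$, and the $\beta$ terms with
$v\ge p-\beta$ are $\le 0$. Hence $|a_{pqr}(n)|\le p-\beta$. \qed

\section{The proofs of Theorem \ref{main} and Corollary \ref{cor}}
\label{proofs}
{\it Proof of Theorem} \ref{main}. If $\beta\in\B_-(p)$, then $t=\beta^*$ and
we take $e=1$. If $\beta\in\B_+(p)$, then $t=p-\beta^*$ and we take $e=0$. In
both cases $\beta t\equiv-(-1)^e\pmod p$ and
\begin{equation}
\label{range}
p-2\beta\le t\le\beta;
\end{equation}
for $\B_-(p)$ use $p\le\beta+2t+1\le2\beta+t$. As $t\le\beta<k$ and
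$k+\beta=p-1$, any two of $\beta,t,k$ have sum less than $p$.

Put $D=\beta+t-k=2\beta+t+1-p$. Then $1\le D<t<k$, and so
$q\ge q_0=p(k+1)/D>p$. By the choice of $\alpha$,
$$0<(k-\beta)q<k\alpha p\le(k-\beta)q+kp=tq-Dq+kp\le tq-p.$$
This gives (\ref{window}) and, since $t<k$, also $0<\alpha p<q$. Hence
$q-\alpha p$ is coprime to $pq$, and Dirichlet's theorem supplies infinitely
many primes $r$ as stated. Parts 1 and 2 now follow from Theorem
\ref{general}, because $k+1=p-\beta$. Part 3 follows from part 2 and Lemma
\ref{upper}. Finally, for each $\beta\in\B(p)$ a prime $q\ge q_0$ with
$q\equiv\beta\pmod p$ exists, again by Dirichlet's theorem, so that
$M(p)\ge p-\beta\ge(p+3)/2$. \qed\\

\noindent {\it Proof of Corollary} \ref{cor}. We argue as in \cite{GM}. Let
$p\ge11$ and $\beta=(p-3)/2$. For $p\equiv1\pmod3$ the inverse is
$\beta^*=(2p-2)/3$, and the inequalities defining $\B_+(p)$ reduce to
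$p\ge13$. For $p\equiv 2\pmod 3$ it is $\beta^*=(p-2)/3$, and those defining
$\B_-(p)$ reduce to $p\ge 11$. So $\B(p)\ne\emptyset$.

For the second assertion we may assume $\delta<1/6$. Weil's bound \cite{Weil}
states that $|\sum_{x=1}^{p-1}\exp(2\pi i(ax+bx^*)/p)|\le2\sqrt p$ unless $p$
divides both $a$ and $b$. By Weyl's criterion the points $(x/p,x^*/p)$ thus
become equidistributed in the unit square as $p\to\infty$. For large $p$ one of
them lies in the triangle $1-X<Y<2X$, $X<1/3+\delta$, which has positive area.
If $p$ is large, the corresponding $x$ belongs to $\B_+(p)$, and
$M(p)\ge p-x>(2/3-\delta)p$. \qed\\

\noindent {\tt Remark 1}. We compare $q_0=p(k+1)/D$ with the thresholds in
\cite[Theorems 10 and 11]{GM}. For $\beta\in\B_+(p)$ the threshold is
$$q_+(p)=\frac{pk}{\gamma k-k+\beta},\qquad
\gamma=\min\Big\{\frac t{k+1},\,1-\frac{\beta}{\beta^*}\Big\}.$$
Its denominator is positive and at most $D-t/(k+1)<Dk/(k+1)$, so $q_+(p)>q_0$.
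Now let $\beta\in\B_-(p)$, so that $p-t-2\ge k>\beta$. If $p<\beta+2t+1$, then
$D\ge\beta-t+1\ge2$ and
$$q_-(p)=\frac{p(p-t)(p-t-2)}{2\beta}>\frac{p(k+1)}2\ge q_0.$$
If $p=\beta+2t+1$, then $\beta+t\ge k+1$ and
$$q_-(p)=\frac{(\beta+t-1)(p(\beta+t)+1)}{\beta}>p(k+1)\ge q_0.$$

\noindent {\tt Remark 2}. The proof of Theorem \ref{main} uses only
$1\le\beta\le(p-3)/2$ and (\ref{range}). So part 1 remains true for such
$\beta$ under the weaker hypothesis $p-2\beta\le\beta^*\le\beta$. For example,
$11\notin\B(29)$, but Theorem \ref{general} applies to
$(p,q,r)=(29,127,7793)$ with $(\beta,t,k,\alpha,e)=(11,8,17,2,1)$ and gives a
coefficient $-18$. This triple was found by computer in \cite[Table 2]{GM}. The
resulting lower bound for $M(p)$ is not new: Moree and Ro\c su \cite{MR}
obtain the height $p-\beta$ under (\ref{range}) using primes
$q\equiv-\beta^*\pmod p$.\\

\noindent {\tt Remark 3}. A bound of Bzd\k ega \cite{Bzdega} implies
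$A(pqr)\le\max(r^*,p-r^*)$. In Theorem \ref{main} we have $r^*=p-\beta$. If
one is willing to quote this bound, it follows that $A(pqr)=p-\beta$ in all
cases of the theorem.

\end{document}
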